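\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wass}{\mathbb{W}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Note}
\numberwithin{equation}{section}

\title[A short proof of averaging for McKean--Vlasov equations]
{A short proof of averaging for multi-scale McKean--Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the averaging limit for a slow-fast system of SDEs in which the
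drift of the fast variable depends on its own law and on the position of the
slow variable. A theorem of Aleksian and Ottobre states that the slow variable
converges in mean square to a McKean--Vlasov process. We give a short,
self-contained proof under the same assumptions. For each time $t$ we compare
the fast process, on the whole of $[0,t]$, with one stationary diffusion,
frozen at the value of the averaged process at the final time $t$. This gives
a closed differential inequality for the mean square error, and with it the
optimal bound $O(\eps)$. The proof uses no time discretisation, ergodic
theorem, Poisson equation or martingale decomposition.

\vspace{5pt}\noindent
{\sc Keywords:} Slow-fast SDEs; McKean--Vlasov equations; strong averaging;
synchronous coupling.

\vspace{5pt}\noindent
{\sc AMS Classification (MSC 2020):} 60H10; 60J60; 34C29.
\end{abstract}

\maketitle

\section{Introduction}

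The subject of this paper is the limit $\eps\to0$ of the following system, with
slow variable $X^\eps_t\in\R^d$ and fast variable $Y^\eps_t\in\R^m$:
\begin{equation}\label{eq:system}
\begin{cases}
\dd X^\eps_t=v(X^\eps_t,Y^\eps_t)\,\dd t+\sqrt{2\kappa}\,\dd B_t,
 & X^\eps_0=x_0,\\[4pt]
\dd Y^\eps_t=\dfrac1\eps\, b(X^\eps_t,Y^\eps_t,\nu^\eps_t)\,\dd t
 +\sqrt{\dfrac2\eps}\,\dd W_t, & Y^\eps_0=y_0,\\[8pt]
\nu^\eps_t=\Law(Y^\eps_t).
\end{cases}
\end{equation}
Here $\kappa\ge0$, the Brownian motions $B$ and $W$ are independent, the points
$x_0$ and $y_0$ are deterministic, and $\Law$ stands for the law of a random
variable. Under Lipschitz and dissipativity assumptions, Aleksian and Ottobre
\cite[Theorem~3.7]{AO} prove that
$\sup_{t\le T}\E|X^\eps_t-\bar X_t|^2\to0$, where $\bar X$ solves
\begin{equation}\label{eq:averaged}
\begin{cases}
\dd\bar X_t=\bar v(\bar X_t,\bar\rho_t)\,\dd t+\sqrt{2\kappa}\,\dd B_t,
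\qquad \bar\rho_t=\Law(\bar X_t),\qquad \bar X_0=x_0,\\[4pt]
\displaystyle \bar v(x,\rho)=\int_{\R^m}v(x,y)\,\Pi^{x,\rho}(\dd y).
\end{cases}
\end{equation}
For a given $\rho$, the probability measures $(\Pi^{x,\rho})_{x\in\R^d}$ are
determined together, by the stationary problem
\begin{equation}\label{eq:Pi}
-\nabla_y\cdot\big[b(x,y,\nu^\rho)\,\Pi^{x,\rho}\big]+\Delta_y\Pi^{x,\rho}=0,
\qquad \nu^\rho=\int_{\R^d}\Pi^{z,\rho}\,\rho(\dd z).
\end{equation}
Our purpose is to give a simpler proof of this theorem.

Strong averaging results are usually obtained in one of two ways. Following
Khas'minskii \cite{Kh68}, one can cut time into short intervals and freeze the
slow variable on each of them. Alternatively, one can solve a Poisson equation
for the fast generator and study its regularity in the slow variable, as in
\cite{PV}. See \cite{Liu} for the strong order $1/2$ when no laws enter the
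coefficients, and \cite{RSX} for both methods when the law of the slow
variable does.

When the fast drift depends on both $X^\eps_t$ and $\Law(Y^\eps_t)$, we know of
three proofs of the limit \eqref{eq:averaged}--\eqref{eq:Pi}. The earliest is
by Hou, Li and Xie \cite{HLX}. They approximate the system by a sequence of
non-autonomous It\^o equations and use Kolmogorov equations on Wasserstein
space. Their hypotheses differ from those used here: the coefficients may be
H\"older, but both noises are non-degenerate and the dependence on the fast law
is small in a weighted total variation distance. Sheng, Wu and Yin
\cite[Theorem~2.2]{SWY} treat mean-field forward-backward systems by means of a
lifted semigroup, a two-scale discretisation and a Gordin decomposition. Their
theorem covers \eqref{eq:system}, with the optimal rate and with the supremum
over time inside the expectation. Finally, the proof in \cite{AO} combines
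Khas'minskii's discretisation with Birkhoff's ergodic theorem on path space.
Thus the limit and its rate are both known, and our contribution is the
argument.

The argument consists in estimating the \emph{derivative} of
$u(t)=\E|X^\eps_t-\bar X_t|^2$, one value of $t$ at a time. Once $t$ is fixed
there is no reason to freeze the slow variable more than once. We freeze it at
$\bar X_t$, start the frozen equation in equilibrium at time $0$, and drive it
with the same noise $W$ as $Y^\eps$. Using the future value $\bar X_t$ is
harmless, because $\bar X$ is independent of $W$. Two short estimates on this
one process yield
\begin{equation}\label{eq:key}
u'(t)\le C\big(u(t)+\eps+\e^{-\lambda t/\eps}\big),\qquad 0\le t\le T,
\end{equation}
for some $\lambda>0$, and Gr\"onwall's lemma gives $u\le C\eps$.

Several ingredients come from earlier work. The construction of $\Pi^{x,\rho}$
is a condensed version of the fixed point argument of
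\cite[Proposition~3.4]{AO}, with Banach's theorem in place of a Lyapunov
criterion. Freezing at values of $\bar X$ is done at the mesh points in
\cite{AO}, and the stationary process that we use appears there in the proof of
Proposition~3.5, where it is coupled to the non-linear frozen process.
Exploiting the decay of correlations along the averaged path goes back to
\cite{Kh66}. Our treatment of the cross term in $u'$, by conditioning on the
past, is a variant of a device from stochastic approximation with Markovian
noise \cite{BRS,SY}; we integrate over all time lags where those papers choose
a single one. No result from any of these works is used in the proofs.

Section~\ref{s:heuristics} explains the idea informally, and
Section~\ref{s:main} gives the assumptions and statements. We solve
\eqref{eq:Pi} in Section~\ref{s:Pi} and prove the convergence in
Section~\ref{s:proof}. Appendix~\ref{s:appendix}, which the main proof does not
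need, shows that $v$ may be unbounded and that the rate is sharp.

\section{Heuristics}\label{s:heuristics}

This section serves only as motivation. The noise $B$ cancels in the error
$D=X^\eps-\bar X$, so $D$ has a bounded velocity $\dot D$ and
$u'(t)=2\E\langle D_t,\dot D_t\rangle$. Let $Z$ be the fast process frozen at
$\bar X_t$ and started in equilibrium. We split the velocity as
\[
\dot D_t=\big[v(X^\eps_t,Y^\eps_t)-v(\bar X_t,Z_t)\big]
+\big[v(\bar X_t,Z_t)-\bar v(\bar X_t,\bar\rho_t)\big].
\]

The first bracket is small. Of course $Z_s$ is a poor approximation of
$Y^\eps_s$ when $s$ is far from $t$. However, the fast dynamics forgets its past
in a time of order $\eps$, so the distance at time $t$ is decided by the times
$s=t-O(\eps)$. At those times the slow inputs $X^\eps_s$ and $\bar X_t$ of the
two equations differ by $D_t+O(\sqrt\eps)$. We therefore expect
$\E|Y^\eps_t-Z_t|^2\lesssim u(t)+\eps$ after an initial layer.

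The second bracket is of order one, but it is centred and almost independent of
everything that happened more than $O(\eps)$ before time $t$. It is thus
correlated only with the last increment of $D$, which has size $O(\eps)$, and it
contributes $O(\eps)$ to $u'(t)$. These two observations become
Lemmas~\ref{lem:tracking} and \ref{lem:cross}.

\section{Assumptions and main result}\label{s:main}

We write $\Ptwo(\R^k)$ for the probability measures on $\R^k$ with finite second
moment and $\Wass_2$ for the quadratic Wasserstein distance. The hypotheses are
those of \cite[Assumption~3.1]{AO}.

\begin{assu}\label{assu}
There are positive constants $K_1,K_2,K_3,M_v,\beta_1,\beta_2,\beta_3$, with
$\lambda:=\beta_1-\beta_3>0$, such that for all $x,x'\in\R^d$, $y,y'\in\R^m$
and $\nu,\nu'\in\Ptwo(\R^m)$,
\begin{gather}
\begin{split}
|v(x,y)-v(x',y')|^2&+|b(x,y,\nu)-b(x',y',\nu')|^2\\
&\le K_1|x-x'|^2+K_2|y-y'|^2+K_3\Wass_2^2(\nu,\nu'),
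\end{split}\label{eq:lip}\\
|v(x,y)|\le M_v,\label{eq:bounded}\\
2\big\langle y-y',\,b(x,y,\nu)-b(x',y',\nu')\big\rangle
\le-\beta_1|y-y'|^2+\beta_2|x-x'|^2+\beta_3\Wass_2^2(\nu,\nu').\label{eq:diss}
\end{gather}
\end{assu}

We rely on three textbook facts, none of which concerns averaging.
\begin{itemize}
\item[(F1)] An SDE with constant diffusion coefficient, whose drift is
Lipschitz in the state and $\Wass_2$-Lipschitz in the law, has a unique strong
solution for each square integrable initial datum. Its supremum over a bounded
time interval is square integrable \cite[Theorem~4.21]{CD}. If the drift does
not depend on the law, the solution is a Markov process in any filtration to
which it is adapted and in which the driving noise is a Brownian motion.

\item[(F2)] The space $(\Ptwo(\R^k),\Wass_2)$ is complete, optimal couplings
exist, and $\Wass_2^2$ is convex: for measurable families $\mu_\theta$,
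$\mu'_\theta$ and a probability measure $\gamma$,
\[
\Wass_2^2\Big(\int\mu_\theta\,\gamma(\dd\theta),
\int\mu'_\theta\,\gamma(\dd\theta)\Big)
\le\int\Wass_2^2(\mu_\theta,\mu'_\theta)\,\gamma(\dd\theta)
\]
\cite[Theorems~6.18, 4.1 and 4.8]{Vil}. By the definition of $\Wass_2$, we also
have $\Wass_2^2(\Law(U),\Law(U'))\le\E|U-U'|^2$ and
$|\int f\,\dd\mu-\int f\,\dd\mu'|\le\mathrm{Lip}(f)\,\Wass_2(\mu,\mu')$.

\item[(F3)] Let $a:\R^m\to\R^m$ be Lipschitz. A probability measure $\pi$ solves
$-\nabla\cdot(a\pi)+\Delta\pi=0$ in the sense of distributions if and only if it
is invariant for $\dd Y_t=a(Y_t)\,\dd t+\sqrt2\,\dd W_t$. One implication is
It\^o's formula and the other is Echeverr\'ia's theorem
\cite[Chapter~4, Theorem~9.17]{EK}.
\end{itemize}

System \eqref{eq:system} is well posed by (F1). To define the limit we need to
solve \eqref{eq:Pi}. By a solution we mean a measurable family
$(\Pi^{x,\rho})_{x\in\R^d}$ in $\Ptwo(\R^m)$, with $\nu^\rho\in\Ptwo(\R^m)$,
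which satisfies \eqref{eq:Pi} in the sense of distributions for every $x$. This
includes classical solutions. For fixed $x\in\R^d$ and $\nu\in\Ptwo(\R^m)$,
consider the ordinary It\^o equation
\begin{equation}\label{eq:frozen}
\dd Y_\tau=b(x,Y_\tau,\nu)\,\dd\tau+\sqrt2\,\dd W_\tau ,
\end{equation}
and write $\mu P^{x,\nu}_\tau$ for the law of $Y_\tau$ when $Y_0$ has law $\mu$.

\begin{prop}[The measures $\Pi^{x,\rho}$]\label{prop:Pi}
Let Assumption~\ref{assu} hold. For every $\rho\in\Ptwo(\R^d)$, problem
\eqref{eq:Pi} has exactly one solution. Moreover:
\begin{itemize}
\item[(i)] the maps $\rho\mapsto\nu^\rho$, $(x,\rho)\mapsto\Pi^{x,\rho}$ and
$(x,\rho)\mapsto\bar v(x,\rho)$ are Lipschitz;
\item[(ii)] $\Pi^{x,\rho}$ is invariant for $P^{x,\nu^\rho}$ and, for all
$z\in\R^m$ and $\tau\ge0$,
\[
\Wass_2^2\big(\delta_zP^{x,\nu^\rho}_\tau,\Pi^{x,\rho}\big)
\le\e^{-\beta_1\tau}\int_{\R^m}|z-y|^2\,\Pi^{x,\rho}(\dd y).
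\]
\end{itemize}
\end{prop}

By (i) and (F1), equation \eqref{eq:averaged} has a unique strong solution. In
particular, $\bar X$ is a function of $B$ alone.

\begin{thm}[Main result]\label{thm:main}
Let Assumption~\ref{assu} hold, and let $\kappa\ge0$ and $T>0$. There is a
constant $C$ such that the solutions of \eqref{eq:system} and
\eqref{eq:averaged} satisfy
\[
\sup_{0\le t\le T}\E|X^\eps_t-\bar X_t|^2\le C\eps
\qquad\text{for all }\eps\in(0,1].
\]
In particular, the left-hand side tends to zero as $\eps\to0$.
\end{thm}

\section{Proof of Proposition~\ref{prop:Pi}}\label{s:Pi}

We apply Banach's fixed point theorem twice: first with the measure argument of
$b$ held fixed, and then to determine that argument.

\smallskip
\noindent\textbf{Step 1.}
Let $Y$ and $Y'$ solve \eqref{eq:frozen} with parameters $(x,\nu)$ and
$(x',\nu')$ and with the same Brownian motion, starting from an optimal coupling
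of $\mu,\mu'\in\Ptwo(\R^m)$. The noise cancels in $Y-Y'$, so \eqref{eq:diss}
gives
\[
\frac{\dd}{\dd\tau}|Y_\tau-Y'_\tau|^2
\le-\beta_1|Y_\tau-Y'_\tau|^2+\beta_2|x-x'|^2+\beta_3\Wass_2^2(\nu,\nu').
\]
Integrating and taking expectations, we find
\begin{equation}\label{eq:contraction}
\Wass_2^2\big(\mu P^{x,\nu}_\tau,\mu'P^{x',\nu'}_\tau\big)
\le\e^{-\beta_1\tau}\Wass_2^2(\mu,\mu')
+\frac{\beta_2}{\beta_1}|x-x'|^2+\frac{\beta_3}{\beta_1}\Wass_2^2(\nu,\nu').
\end{equation}
Taking $(x',\nu')=(x,\nu)$ shows that the maps $\mu\mapsto\mu P^{x,\nu}_\tau$,
$\tau>0$, are strict contractions of $\Ptwo(\R^m)$. They commute, so they all
have the same unique fixed point $\pi^{x,\nu}$. Now put $\mu=\pi^{x,\nu}$ and
$\mu'=\pi^{x',\nu'}$ in \eqref{eq:contraction} and let $\tau\to\infty$:
\begin{equation}\label{eq:pi_lip}
\beta_1\Wass_2^2(\pi^{x,\nu},\pi^{x',\nu'})
\le\beta_2|x-x'|^2+\beta_3\Wass_2^2(\nu,\nu').
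\end{equation}

\smallskip
\noindent\textbf{Step 2.}
By \eqref{eq:pi_lip}, the measure $\pi^{x,\nu}$ is continuous in $x$ and its
second moment grows at most quadratically in $x$. Hence
$\Phi_\rho(\nu):=\int\pi^{x,\nu}\rho(\dd x)$ belongs to $\Ptwo(\R^m)$. By (F3),
the solutions of \eqref{eq:Pi} are exactly the families $(\pi^{x,\nu})_x$ for
which $\Phi_\rho(\nu)=\nu$. Integrating \eqref{eq:pi_lip} against an optimal
coupling of $\rho$ and $\rho'$, and using the convexity in (F2), we obtain
\begin{equation}\label{eq:Phi}
\beta_1\Wass_2^2\big(\Phi_\rho(\nu),\Phi_{\rho'}(\nu')\big)
\le\beta_2\Wass_2^2(\rho,\rho')+\beta_3\Wass_2^2(\nu,\nu').
\end{equation}
Since $\beta_3<\beta_1$, the map $\Phi_\rho$ is a strict contraction. If
$\nu^\rho$ denotes its fixed point, then $\Pi^{x,\rho}=\pi^{x,\nu^\rho}$ is the
unique solution of \eqref{eq:Pi}.

At the fixed points, \eqref{eq:Phi} reads
$\lambda\Wass_2^2(\nu^\rho,\nu^{\rho'})\le\beta_2\Wass_2^2(\rho,\rho')$. So
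$\nu^\rho$ is Lipschitz in $\rho$, and then $\Pi^{x,\rho}$ is Lipschitz in
$(x,\rho)$ by \eqref{eq:pi_lip}. The same holds for $\bar v$, because
\[
|\bar v(x,\rho)-\bar v(x',\rho')|
\le\sqrt{K_1}\,|x-x'|+\sqrt{K_2}\,\Wass_2(\Pi^{x,\rho},\Pi^{x',\rho'}).
\]
This proves (i). The invariance in (ii) holds by construction, and the estimate
is \eqref{eq:contraction} with $x'=x$, $\nu'=\nu=\nu^\rho$, $\mu=\delta_z$ and
$\mu'=\Pi^{x,\rho}$. \qed

\section{Proof of the Main Result}\label{s:proof}

From now on $C$ denotes a constant which may change from line to line. It may
depend on $T$, $\kappa$, $x_0$, $y_0$, the dimensions and the coefficients, but
never on $\eps$, $s$ or $t$. Set
\[
D_t:=X^\eps_t-\bar X_t=\int_0^t\dot D_s\,\dd s,\qquad
\dot D_s:=v(X^\eps_s,Y^\eps_s)-\bar v(\bar X_s,\bar\rho_s),\qquad
u(t):=\E|D_t|^2 .
\]
Since $v$ and $\bar v$ are bounded by $M_v$, for $0\le s\le t\le T$ we have
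\begin{equation}\label{eq:apriori}
\E|\dot D_s|^2\le C,\qquad \E|\bar X_t|^2\le C,\qquad
\E|X^\eps_t-X^\eps_s|^2\le C(t-s).
\end{equation}

\emph{Fix $t\in[0,T]$}, and write $\xi:=\bar X_t$ and $\rho:=\bar\rho_t$.
Enlarging the probability space if necessary, take a random variable $Z_0$ whose
conditional law given $(B,W)$ is $\Pi^{\xi,\rho}$. This conditional law is a
function of $B$ alone, so $(B,Z_0)$ is independent of $W$. Therefore $W$ is a
Brownian motion in the (completed) filtration
\[
\G_s:=\sigma\big(Z_0,\ (B_r)_{r\ge0},\ (W_r)_{0\le r\le s}\big).
\]
Observe that $\xi$ is $\G_0$-measurable and that $\dot D_s$ is
$\G_s$-measurable. Our only auxiliary process is the solution, started at $Z_0$,
of
\begin{equation}\label{eq:Z}
\dd Z_s=\frac1\eps\,b(\xi,Z_s,\nu^\rho)\,\dd s+\sqrt{\frac2\eps}\,\dd W_s,
\qquad 0\le s\le t.
\end{equation}
The measure $\nu^\rho$ is deterministic and does not depend on $s$. Hence the
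pair $(\xi,Z)$ solves an ordinary Lipschitz SDE whose first component is
constant. The Markov property and Brownian scaling give
\begin{equation}\label{eq:markov}
\Law(Z_r\mid\G_s)=\delta_{Z_s}P^{\xi,\nu^\rho}_{(r-s)/\eps},
\qquad 0\le s\le r\le t .
\end{equation}
Take $s=0$ and condition on $\xi$. The invariance in
Proposition~\ref{prop:Pi}(ii) then shows that $\Law(Z_r\mid\xi)=\Pi^{\xi,\rho}$.
As $\xi$ has law $\rho$, it follows that
\begin{equation}\label{eq:lawZ}
\Law(Z_r)=\nu^\rho\quad\text{for all }r\in[0,t],
\qquad\text{and}\qquad \int_{\R^m}|y|^2\,\nu^\rho(\dd y)\le C .
\end{equation}
The last bound holds because $\rho\mapsto\nu^\rho$ is Lipschitz and
$\Wass_2^2(\rho,\delta_0)=\E|\bar X_t|^2\le C$.

We need two facts about $Z_t$. It is close to $Y^\eps_t$, and the fluctuation
\[
g:=v(\xi,Z_t)-\bar v(\xi,\rho)
\]
is almost uncorrelated with the error.

\begin{lemma}\label{lem:tracking}
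$\E|Y^\eps_t-Z_t|^2\le C\big(u(t)+\eps+\e^{-\lambda t/\eps}\big)$.
\end{lemma}

\begin{lemma}\label{lem:cross}
$|\E\langle D_t,g\rangle|\le C\eps$.
\end{lemma}

The processes $D$ and $Y^\eps-Z$ have $C^1$ paths, since the noise cancels in
each of them. Their second moments can be differentiated under the expectation,
by the integrability in (F1), the linear growth of the drifts and dominated
convergence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\dot D_t=\big[v(X^\eps_t,Y^\eps_t)-v(\bar X_t,Z_t)\big]+g$. By Young's
inequality, \eqref{eq:lip} and the two lemmas,
\begin{align*}
u'(t)=2\E\langle D_t,\dot D_t\rangle
&\le(1+K_1)\,u(t)+K_2\,\E|Y^\eps_t-Z_t|^2+2\E\langle D_t,g\rangle\\
&\le C\big(u(t)+\eps+\e^{-\lambda t/\eps}\big).
\end{align*}
The resulting inequality no longer involves $Z$, and $C$ does not depend on the
time $t$ that we fixed. So \eqref{eq:key} holds on all of $[0,T]$. Since
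$u(0)=0$, Gr\"onwall's lemma gives
\[
\sup_{0\le t\le T}u(t)
\le C\e^{CT}\int_0^T\big(\eps+\e^{-\lambda s/\eps}\big)\,\dd s
\le C\e^{CT}\Big(T+\frac1\lambda\Big)\eps .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tracking}}
For $s\in[0,t]$, let $\varphi(s):=\E|Y^\eps_s-Z_s|^2$. By \eqref{eq:lawZ}, we
have $\varphi(0)\le C$ and $\Wass_2^2(\nu^\eps_s,\nu^\rho)\le\varphi(s)$.
Subtracting \eqref{eq:Z} from the fast equation in \eqref{eq:system} and using
\eqref{eq:diss}, we get
\[
\eps\,\varphi'(s)
\le-\beta_1\varphi(s)+\beta_2\,\E|X^\eps_s-\xi|^2
+\beta_3\Wass_2^2(\nu^\eps_s,\nu^\rho)
\le-\lambda\varphi(s)+\beta_2\,\E|X^\eps_s-\xi|^2 .
\]
Now $X^\eps_s-\xi=D_t-(X^\eps_t-X^\eps_s)$, so \eqref{eq:apriori} gives
$\E|X^\eps_s-\xi|^2\le2u(t)+C(t-s)$. Therefore
\begin{align*}
\varphi(t)&\le\e^{-\lambda t/\eps}\varphi(0)
+\frac{\beta_2}{\eps}\int_0^t\e^{-\lambda(t-s)/\eps}
\big[2u(t)+C(t-s)\big]\,\dd s\\
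&\le C\e^{-\lambda t/\eps}+\frac{2\beta_2}{\lambda}\,u(t)
+\frac{C\beta_2}{\lambda^2}\,\eps ,
\end{align*}
as claimed. \qed

\subsection{Proof of Lemma~\ref{lem:cross}}
Let $s\in[0,t]$. By \eqref{eq:markov}, $\E[g\mid\G_s]$ is the difference of the
integrals of $v(\xi,\cdot)$ against
$\delta_{Z_s}P^{\xi,\nu^\rho}_{(t-s)/\eps}$ and against $\Pi^{\xi,\rho}$. The
function $v(\xi,\cdot)$ is $\sqrt{K_2}$-Lipschitz, so
Proposition~\ref{prop:Pi}(ii) yields
\[
\E\big|\E[g\mid\G_s]\big|^2
\le K_2\,\e^{-\beta_1(t-s)/\eps}\;
\E\int_{\R^m}|Z_s-y|^2\,\Pi^{\xi,\rho}(\dd y).
\]
By \eqref{eq:lawZ}, the last expectation is at most
$4\int|y|^2\nu^\rho(\dd y)\le C$. Since $\dot D_s$ is $\G_s$-measurable,
Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{eq:apriori} give
\[
|\E\langle D_t,g\rangle|
=\bigg|\int_0^t\E\big\langle\dot D_s,\E[g\mid\G_s]\big\rangle\,\dd s\bigg|
\le C\int_0^t\e^{-\beta_1(t-s)/(2\eps)}\,\dd s\le C\eps .
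\]
This completes the proof of the lemma, and of Theorem~\ref{thm:main}. \qed

\begin{rem}[The random parameter]
It is stressed in \cite{AO} that one cannot solve a McKean--Vlasov equation with
a deterministic parameter $x$ and afterwards replace $x$ by a random variable.
We make this substitution only in \eqref{eq:frozen}, where the measure is a
fixed parameter. That $\nu^\rho$ is also the law of $Z_s$ is a conclusion,
\eqref{eq:lawZ}, and it is here that the second equation in \eqref{eq:Pi} is
needed. Note also that $B$ is not a Brownian motion in the filtration $(\G_s)$.
We never require it to be, since \eqref{eq:apriori} involves no conditioning.
\end{rem}

\begin{rem}[Comparison with \cite{AO} and \cite{SWY}]
Once $\Pi^{x,\rho}$ has been constructed, the proof in \cite{AO} introduces a
time mesh, three processes built on that mesh, a non-linear frozen process and
its stationary linearisation. It then needs eight lemmas and an ergodic theorem
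that is uniform in the initial datum, whose proof identifies an invariant
$\sigma$-algebra on path space. Of these objects we keep only the stationary
process. Lemma~\ref{lem:tracking} replaces the chain of comparisons,
Lemma~\ref{lem:cross} replaces the ergodic theorem, and no moment bound on
$Y^\eps$ uniform in $\eps$ has to be proved beforehand.

Part of the work in \cite{SWY} serves the backward equation and has no
counterpart here. The fast fluctuations themselves are handled there with a mesh
of size $\eps$, a tracking estimate for conditional laws and a
time-inhomogeneous Gordin decomposition, on top of a theory of the non-linear
frozen dynamics. The argument above uses none of these. It does not recover the
greater generality of \cite{SWY}, nor their $O(\eps)$ bound on
$\E\sup_t|D_t|^2$; neither is part of the theorem of \cite{AO}.
\end{rem}

\appendix

\section{Miscellaneous facts}\label{s:appendix}

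\subsection{Unbounded slow drift}
Theorem~\ref{thm:main} remains true without \eqref{eq:bounded}. That hypothesis
was used only to obtain \eqref{eq:apriori}. The bound on $\E|\bar X_t|^2$ follows
from (F1), because $\bar X$ does not depend on $\eps$. Since $v$ and $\bar v$
grow at most linearly, the other two bounds follow once
$p(t):=\E|X^\eps_t|^2$ and $q(t):=\E|Y^\eps_t|^2$ are bounded on $[0,T]$,
uniformly in $\eps\le1$.

Apply It\^o's formula, \eqref{eq:diss} with $(x',y',\nu')=(0,0,\delta_0)$, and
Young's inequality. For a constant $A$ independent of $\eps$, they give
\[
p'\le A(1+p+q),\qquad \eps q'\le-\frac\lambda2\,q+A(1+p).
\]
Hence $h:=p+2A\eps q/\lambda$ satisfies $h'\le C(1+h)$ and $h(0)\le C$, so
$p\le h\le C$ on $[0,T]$. The second inequality then gives
$q\le|y_0|^2+2A(1+C)/\lambda$.

\subsection{Sharpness of the rate}
The following is a bounded variant of the Ornstein--Uhlenbeck example in
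\cite{Liu} and \cite[Example~2.3]{SWY}. Take $d=m=1$, $y_0=0$,
$b(x,y,\nu)=-y$ and $v(x,y)=\sin y$. Assumption~\ref{assu} holds,
$\Pi^{x,\rho}$ is the standard Gaussian measure, and $\bar v=0$. The process
$Y^\eps$ is a centred Gaussian process with covariance
$c(r,s)=\e^{-|r-s|/\eps}-\e^{-(r+s)/\eps}\in[0,1]$. Consequently
\[
\E[\sin Y^\eps_r\,\sin Y^\eps_s]
=\e^{-(c(r,r)+c(s,s))/2}\sinh c(r,s)\ge\e^{-1}c(r,s).
\]
Integrating over $(r,s)\in[0,T]^2$ gives
$\E|X^\eps_T-\bar X_T|^2\ge\e^{-1}(2T\eps-3\eps^2)$.

\end{document}
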